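\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\dcl}[1]{\overline{#1}^{\,\delta}}

\subjclass[2020]{54A25, 03E35, 03E55, 54A35}
\keywords{tightness, $G_\delta$-modification, compact, Lindel\"of, sequential, saturated ideal, $\omega_1$-strongly compact cardinal}

\title[Exact bounds for $G_\delta$-tightness]{Exact bounds for the tightness of $G_\delta$-modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_\delta$ be the $G_\delta$-modification of a space $X$. We prove in ZFC that, for infinite cardinals $\theta<\kappa$, every space of tightness at most $\theta$ satisfies $t(X_\delta)\le\kappa$ if and only if $\kappa$ is $\theta^+$-strongly compact. For sequential spaces, in contrast, the bound $t(X_\delta)\le\cont$ is consistent relative to a strongly compact cardinal. These results answer two questions of Usuba.

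We also force a countably tight compactum with $t(X_\delta)=\omega_2=\cont$, which solves a problem of Dow, Juh\'asz, Soukup, Szentmikl\'ossy and Weiss. For countably tight Lindel\"of spaces we show that their bound $\cont$ can be attained whatever the value of $\cont$ is.
\end{abstract}

\maketitle

\section{Introduction}

For a topological space $X$ we denote by $X_\delta$ its $G_\delta$-modification, whose open sets are the unions of $G_\delta$ subsets of $X$. Bella and Spadaro \cite{BS} asked whether $t(X_\delta)\le 2^{t(X)}$ always holds. Dow, Juh\'asz, Soukup, Szentmikl\'ossy and Weiss \cite{DJSSW} proved it for regular Lindel\"of spaces; see \cite{BS2,Sp} for extensions, including the Hausdorff case. They also showed that in $L$ the value of $t(X_\delta)$ is unbounded on Fr\'echet spaces, while a strongly compact cardinal bounds it for all spaces of smaller tightness.

Usuba \cite{U} then found in ZFC a countably tight space with $t(X_\delta)>\cont$. He observed that the least $\omega_1$-strongly compact cardinal is an upper bound for countably tight spaces, and proved it optimal provided that there is no weakly Mahlo cardinal below $\cont$. He asked whether this proviso is needed, and whether ZFC yields a Fr\'echet space with $t(X_\delta)>\cont$. Chen-Mertens and Szeptycki \cite{CS} showed that under PFA no such space is $\alpha_1$.

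Our main result, Theorem \ref{tm:main}, gives the optimal bound with no extra hypothesis and for every value of the tightness: if $\theta<\kappa$ are infinite cardinals, then
\[
t(X)\le\theta \text{ implies } t(X_\delta)\le\kappa \text{ for all } X
\quad\Longleftrightarrow\quad
\kappa\text{ is $\theta^+$-strongly compact.}
\]
This settles Usuba's first question. Theorem \ref{tm:seq} answers the second in the negative, even for sequential spaces, assuming that a strongly compact cardinal is consistent. Before that, in Section 2, we show that the bound for Lindel\"of spaces can be attained when CH fails. In particular, we solve Problem 1 of \cite{DJSSW} by forcing a countably tight compactum with $t(X_\delta)>\omega_1$.

Our notation for cardinal functions is that of \cite{J}, and for set theory we refer to \cite{Je}. The closure of $A$ in $X_\delta$ is written $\dcl A$. Thus $p\notin\dcl A$ iff $A$ is a countable union of sets none of which has $p$ in its closure in $X$. The power set of a cardinal $\lambda$ is identified with the Cantor cube $2^\lambda$. Elementary submodels are taken of a sufficiently large $H(\chi)$.

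\section{Attaining the bound for compact and Lindel\"of spaces}

After adding Cohen reals to a model of CH, every countably tight compactum satisfies $t(X_\delta)\le\omega_1$, see \cite[Theorem 2.2]{DJSSW}. It was left open there whether this can ever fail. A compactum having one Fr\'echet point of large tightness in $X_\delta$ is constructed in \cite{CS}, but that space is not countably tight.

We isolate the combinatorial object that we need. Call a matrix $\langle K_{\gamma,n}:\gamma<\omega_2,\ n<\omega\rangle$ \emph{thin} if
\begin{enumerate}
\item[(a)] $\bigcup_{n<\omega}K_{\gamma,n}=\gamma$ for each $\gamma<\omega_2$;
\item[(b)] $K_{\gamma,n}\cap K_{\gamma',n}$ is finite whenever $\gamma\ne\gamma'$ and $n<\omega$.
\end{enumerate}
Sets with different second indices are unrelated. We exploit this by assigning a separate compactum to each $n$.

\begin{theorem}\label{tm:thin}
If there is a thin matrix, then there is a countably tight compactum $X$ with $t(X_\delta)\ge\omega_2$.
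\end{theorem}

\begin{proof}
Put $a^n_\alpha=\{\gamma:\alpha\in K_{\gamma,n}\}$, a subset of the interval $(\alpha,\omega_2)$, and let
\[
X_n=[\omega_2]^{\le1}\cup\{a^n_\alpha:\alpha<\omega_2\}\subset 2^{\omega_2}.
\]
By (b), any two-element set is included in only finitely many members of $X_n$. Hence $X_n$ is closed in $2^{\omega_2}$, and its members of size at least two are isolated.

To see that $X_n$ is countably tight, let $S\subset X_n$ and $y\in\overline S\setminus S$. If $y=\{\gamma\}$, then $y$ is the only non-isolated point of its compact open neighborhood $\{z\in X_n:\gamma\in z\}$, so a sequence from $S$ converges to $y$. Now let $y=\emptyset$. If $\overline S$ contains infinitely many singletons, then a sequence of them converges to $y$, and each is in the closure of a countable subset of $S$. Otherwise $y$ has a compact neighborhood in $\overline S$ whose other points are isolated, and again a sequence from $S$ converges to $y$.

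A countable product of countably tight compacta is countably tight (Malykhin, see \cite[Chapter 5]{J}). So $X=\prod_{n<\omega}X_n$ is a countably tight compactum. Let $p\in X$ have all coordinates $\emptyset$, and put $a_\alpha=\langle a^n_\alpha:n<\omega\rangle$ and $A=\{a_\alpha:\alpha<\omega_2\}$. Every $G_\delta$ set containing $p$ includes
\[
H_C=\{x\in X:x_n\cap C=\emptyset\text{ for all }n\}
\]
for some countable $C\subset\omega_2$. Since $a_\alpha\in H_C$ for $\alpha\ge\sup C$, we have $p\in\dcl A$. On the other hand, by (a) the $G_\delta$ set $H_{\{\gamma\}}$ misses $\{a_\alpha:\alpha<\gamma\}$. Hence $p\notin\dcl B$ for all $B\in[A]^{\le\omega_1}$.
\end{proof}

We shall force a thin matrix using a function $f:[\omega_2]^2\to[\omega_2]^{\le\omega}$ with the following property.
\begin{enumerate}
\item[$(\Delta)$] Every uncountable family of finite subsets of $\omega_2$ has distinct members $a,b$ such that $\alpha\in f\{\gamma,\gamma'\}$ whenever $\alpha\in a\cap b$, $\gamma\in a\setminus b$, $\gamma'\in b\setminus a$ and $\alpha<\gamma,\gamma'$.
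\end{enumerate}
This is one clause in the definition of the $\Delta$-functions of Baumgartner and Shelah \cite{BaSh}, and Todorcevic showed that such functions exist under $\square_{\omega_1}$, see \cite{T}. The idea of confining finite intersections to the values of $f$ comes from \cite{BaSh}. Related families of functions were forced by Zapletal \cite{Z}.

\begin{theorem}\label{tm:cpt}
If some $f$ satisfies $(\Delta)$, then a ccc poset of size $\omega_2$ adds a thin matrix. Consequently, it is consistent with ZFC that a countably tight compactum $X$ has $t(X_\delta)=\omega_2=\cont$.
\end{theorem}

\begin{proof}
A condition $p$ consists of a finite set $u_p\subset\omega_2$, a number $n_p<\omega$, and sets $K^p_{\gamma,n}\subset u_p\cap\gamma$ for $\gamma\in u_p$ and $n<n_p$, such that
\[
I^p(\gamma,\gamma',n):=K^p_{\gamma,n}\cap K^p_{\gamma',n}\subset f\{\gamma,\gamma'\}\qquad(\gamma\neq\gamma').
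\]
We let $q\le p$ if $u_q\supset u_p$, $n_q\ge n_p$, and for all $n<n_p$ we have $K^q_{\gamma,n}\supset K^p_{\gamma,n}$ for $\gamma\in u_p$ and $I^q(\gamma,\gamma',n)=I^p(\gamma,\gamma',n)$ for distinct $\gamma,\gamma'\in u_p$.

Given $p$ and $\alpha<\gamma$, we can extend $p$ by adding $\alpha,\gamma$ to $u_p$, increasing $n_p$ by one, putting $K_{\gamma,n_p}=\{\alpha\}$, and leaving the other new sets empty. Hence the generic unions $K_{\gamma,n}$ satisfy (a) and (b).

It remains to check the ccc. An uncountable set of conditions can be thinned out so that the $u_p$ are distinct and form a $\Delta$-system with root $r$, the number $n_p$ and the sets $K^p_{\gamma,n}\cap r$ for $\gamma\in r$ do not depend on $p$, and
\begin{equation}\label{eq:root}
u_p\cap f\{\gamma,\gamma'\}\subset r\quad\text{for all distinct }\gamma,\gamma'\in r.
\end{equation}
Choose $p,q$ such that $u_p,u_q$ are as in $(\Delta)$. Define $s$ by $u_s=u_p\cup u_q$, $n_s=n_p$ and $K^s_{\gamma,n}=K^p_{\gamma,n}\cup K^q_{\gamma,n}$, reading undefined sets as empty. Then $K^s_{\gamma,n}\cap u_p=K^p_{\gamma,n}$ for $\gamma\in u_p$, and likewise for $q$.

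Let $\gamma,\gamma'\in u_p$ be distinct. If one of them is outside $r$, then clearly $I^s(\gamma,\gamma',n)\subset u_p$. The same is true if both are in $r$, because then
\[
I^s(\gamma,\gamma',n)\cap u_q=I^q(\gamma,\gamma',n)\subset r
\]
by \eqref{eq:root}. So $I^s(\gamma,\gamma',n)=I^p(\gamma,\gamma',n)$, and symmetrically for $q$. Finally, if $\gamma\in u_p\setminus r$ and $\gamma'\in u_q\setminus r$, then $I^s(\gamma,\gamma',n)$ consists of elements of $r$ below both $\gamma$ and $\gamma'$. By $(\Delta)$ it is included in $f\{\gamma,\gamma'\}$. Thus $s$ is a condition extending $p$ and $q$.

If we force over $L$, then $\cont\le\omega_2$ in the extension. The space of Theorem \ref{tm:thin} then satisfies $\omega_2\le t(X_\delta)\le\cont\le\omega_2$, the middle inequality being \cite[Theorem 2.1]{DJSSW}.
\end{proof}

For Lindel\"of spaces we can reach any value of $\cont$, and this happens already in the Cohen models. The example combines the familiar hereditarily separable spaces added by Cohen reals, which go back to Hajnal and Juh\'asz, with the construction of the Michael line.

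\begin{theorem}\label{tm:lin}
Let $\kappa^\omega=\kappa$ be infinite. After adding $\kappa$ Cohen reals there is a countably tight 0-dimensional Lindel\"of $T_2$ space $X$ with $t(X_\delta)=\cont=\kappa$.
\end{theorem}

\begin{proof}
It suffices to find such a space with $t(X_\delta)\ge\lambda$ for each uncountable regular $\lambda\le\kappa$. Indeed, we may then take their topological sum and add a point whose basic neighborhoods omit finitely many summands. The reverse inequality is \cite[Theorem 2.1]{DJSSW}.

Fix $\lambda$, and view our model as $W[g]$, where $g:\{(\alpha,\gamma):\alpha\le\gamma<\lambda\}\to2$ is Cohen generic over an intermediate model $W$. Put
\[
a_\alpha=\{\gamma\ge\alpha:g(\alpha,\gamma)=1\},\qquad A=\{a_\alpha:\alpha<\lambda\},\qquad \Sigma=[\lambda]^{<\omega}.
\]
Let $X$ be the subspace $\Sigma\cup A$ of $2^\lambda$ with the points of $A$ made isolated. It is 0-dimensional and $T_2$.

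Every $G_\delta$ set containing $\emptyset$ contains $a_\alpha$ for all large $\alpha$, so $\emptyset\in\dcl A$. By genericity, the $G_\delta$ set $\{x\in X:x\cap[\gamma,\gamma+\omega)=\emptyset\}$ misses $\{a_\alpha:\alpha<\gamma\}$. Hence $t(X_\delta)\ge\lambda$.

Since $\Sigma$ is $\sigma$-compact, $X$ is Lindel\"of once we show that any countable cover $\mc B$ of $\Sigma$ by basic clopen sets of $2^\lambda$ covers all but countably many $a_\alpha$. There is a countable $C\subset\lambda$ in $W$ such that $\mc B$ is coded in $W[g\restriction(C\times\lambda)]$. For $\alpha\notin C$, the row $g(\alpha,\cdot)$ is generic over that model. Given a finite condition on this row, let $s\in\Sigma$ be the set where it equals $1$, and choose $B\in\mc B$ containing $s$. Adding finitely many zeros to the condition forces $a_\alpha\in B$. So $a_\alpha\in\bigcup\mc B$.

The $\sigma$-product $\Sigma$ is Fr\'echet. So, to prove countable tightness, we only have to consider a condition $q_0$ forcing that some $s\in\Sigma$ is in the closure of $\{a_\alpha:\alpha\in\dot I\}$. In $W$, take a countable elementary submodel $M$ containing $\lambda,q_0,s,\dot I$. We claim that $q_0$ forces $s$ into the closure of $\{a_\alpha:\alpha\in\dot I\cap M\}$.

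Let $q\le q_0$, and let $e\supset s$ be a finite subset of $\lambda$. Let $E$ be the finite set of those $\alpha\in M$ on whose row $q$ is somewhere defined. By elementarity there are $r\le q\cap M$ and $\alpha\notin E$, both in $M$, such that $r$ forces $\alpha\in\dot I$ and $a_\alpha\cap e\cap M=s$. Then $r\cup q$ is a condition, and it is undefined at $(\alpha,\gamma)$ for every $\gamma\in e\setminus M$. So it has an extension forcing $a_\alpha\cap e=s$, which proves the claim.
\end{proof}

In the compact case our method stops at $\omega_2$. Indeed, a simple counting argument shows that (a) and (b) cannot both hold with $\omega_3$ in place of $\omega_2$. We have not been able to decide the following.

\medskip
PROBLEM 1. Can a countably tight compactum have $t(X_\delta)>\omega_2$?

\section{The exact large cardinal bound for $G_\delta$-modifications}

Following Bagaria and Magidor \cite{BM}, a cardinal $\kappa>\theta$ is \emph{$\theta^+$-strongly compact} if every $\kappa$-complete filter, on any set, extends to a $\theta^+$-complete ultrafilter. Our task is to extract such ultrafilters from a bound on $t(X_\delta)$. What the bound provides directly is a countable family of filters on finite powers of the underlying set, so we first study such families.

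All filters are proper. Given a filter $F$, a set is \emph{null} if its complement is in $F$, and \emph{positive} otherwise. For positive $P$, let $F|P$ be the filter generated by $F\cup\{P\}$; it is at least as complete as $F$. We call $F$ \emph{atomless} if no $F|P$ is an ultrafilter. We rely on the following theorem of Gitik and Shelah \cite{GS}, which says that no nowhere prime $\sigma$-ideal is $\aleph_0$-dense.
\begin{enumerate}
\item[(GS)] If $F$ is an atomless countably complete filter and $D_m$ $(m<\omega)$ are positive sets, then there is a positive set $X$ such that every $D_m\setminus X$ is positive.
\end{enumerate}

A \emph{tuple filter} on $S$ is a countably complete filter $G$ on $S^n$, for some $n=n(G)$ with $1\le n<\omega$. Its \emph{marginals} are its images under the $n$ projections to $S$. We say that $G$ \emph{hits} $X\subset S$ if
\[
\{s\in S^n:s_i\in X\text{ for some }i<n\}\in G,
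\]
that is, if $(S\setminus X)^n$ is $G$-null. A family $\mc G$ of tuple filters hits $X$ if one of its members does.

\begin{lemma}\label{lm:clean}
Let $F$ be a countably complete filter on $S$, and let $\mc G$ be a countable family of $\theta^+$-complete tuple filters on $S$. Then there are $Y\in F$ and a countable family $\mc G'$ of $\theta^+$-complete tuple filters, all of whose marginals include $F$, such that every subset of $Y$ hit by $\mc G$ is hit by $\mc G'$.
\end{lemma}

\begin{proof}
For each $G\in\mc G$, examine the coordinates $i<n(G)$ in turn. If the $i$-th marginal of the current filter omits some $Z\in F$, restrict the filter to $\{s:s_i\notin Z\}$ and discard $i$. Otherwise keep $i$. If any coordinate is kept, put into $\mc G'$ the projection of the final filter onto the kept coordinates. Let $Y$ be the intersection of the countably many sets $Z$ used. Modulo the final filters, all discarded coordinates lie outside $Y$. Hence $Y$ and $\mc G'$ are as required.
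\end{proof}

The next lemma extends (GS) from single points to tuples of unbounded length. It is the heart of the proof.

\begin{lemma}\label{lm:avoid}
Let $F$ be an atomless countably complete filter on $S$, and let $\mc G$ be a countable family of tuple filters on $S$. Then some $F$-positive set is not hit by $\mc G$.
\end{lemma}

\begin{proof}
Suppose that $\mc G$ hits every positive set. No $G$ can hit $n(G)+1$ pairwise disjoint sets. Hence $F$ is $\sigma$-saturated: every disjoint family of positive sets is countable.

\smallskip
\emph{Step 1: reduction to a normal filter.} We recall Tarski's argument that some union of $\cont$ null sets is positive. Otherwise, take a countably closed elementary submodel $M$ of size $\cont$ with $F\in M$, and a point $x\in S$ lying in no null set from $M$. Each subset of $S$ in $M$ that contains $x$ splits in $M$ into two positive pieces. Repeatedly keeping the piece that contains $x$, and intersecting at limit stages, we discard $\omega_1$ disjoint positive pieces. This is impossible.

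So let $\mu\le\cont$ be least such that some union $Z$ of $\mu$ null sets is positive. These sets may be taken disjoint. Sending each of them to its index, we obtain a map $h:S\to\mu$ under which the image of $F|Z$ is a non-principal, $\mu$-complete, $\sigma$-saturated filter. By a theorem of Solovay (\cite{So}, \cite[Lemma 22.3]{Je}), such a filter has a normal image under some map $\mu\to\mu$. So we may assume that the image of $F|Z$ under $h$ is normal. It is atomless, because $\mu\le\cont$ is not measurable. Its positive sets have $F$-positive preimages, so they are hit by the images of the members of $\mc G$ under the coordinatewise action of $h$.

We may therefore assume that $S=\mu$ and that $F$ is normal. By Lemma \ref{lm:clean}, we may also assume that all marginals of members of $\mc G$ include $F$.

\smallskip
\emph{Step 2: positive sets whose infinite intersections are null.} Every countably complete filter $H\supset F$ has the form $F|D$. To see this, let $S\setminus D$ be the union of a maximal disjoint family of $F$-positive, $H$-null sets; such a family is countable. Thus, by (GS), for any countably many such filters $H$ there is an $F$-positive set belonging to none of them.

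We now choose $F$-positive sets $X_\xi$ for $\xi<\omega_1$ so that, whenever $G\in\mc G$, $k\le n(G)$ and $\xi_0<\dots<\xi_{k-1}$, the set
\[
P_G(\xi_0,\dots,\xi_{k-1})=\{s\in S^{n(G)}:s_i\notin X_{\xi_i}\text{ for all }i<k\}
\]
is $G$-positive. At stage $\xi$, consider the $k$-th marginals of the filters $G|P_G(\xi_0,\dots,\xi_{k-1})$, where $k<n(G)$ and all $\xi_i<\xi$. There are countably many of them, and it is enough to take $X_\xi$ outside all of them.

If $W$ is the intersection of infinitely many $X_\xi$, then for each $G\in\mc G$ the set $(S\setminus W)^{n(G)}$ includes some $P_G(\xi_0,\dots,\xi_{n(G)-1})$. So $\mc G$ does not hit $W$, and therefore $W$ is $F$-null.

\smallskip
\emph{Step 3: the contradiction.} There are $G\in\mc G$ and a countably infinite $E\subset\omega_1$ such that $G$ hits $X_\xi$ for all $\xi\in E$. For finite $t\subset\mu$, put
\[
E_t=\{\xi\in E:t\cap X_\xi=\emptyset\}.
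\]
If $E_t$ is infinite, let $N_t=\{\alpha<\mu:E_{t\cup\{\alpha\}}\text{ is finite}\}$. This is a countable union of intersections of infinitely many $X_\xi$, so it is null. If $E_t$ is finite, let $N_t=\emptyset$. By normality,
\[
C=\{\alpha<\mu:\alpha\notin N_t\text{ for all finite }t\subset\alpha\}\in F.
\]
Adding the elements of $t$ in increasing order, we see that $E_t$ is infinite for every finite $t\subset C$. However, $G$ is countably complete and its marginals contain $C$. So some tuple in $C^{n(G)}$ has a coordinate in $X_\xi$ for every $\xi\in E$. Its range $t$ satisfies $E_t=\emptyset$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:ultra}
Let $\mc G$ be a countable family of tuple filters on $S$. Suppose that for each $f:S\to\omega$ there is $m<\omega$ such that $\mc G$ hits $\{x:f(x)\le m\}$. Then for some $G\in\mc G$ and some $G$-positive $P$, a marginal of $G|P$ is an ultrafilter.
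\end{lemma}

\begin{proof}
Suppose not. Then all marginals of all the filters $G|P$ are atomless. Call $T\subset S$ \emph{fat} if $T^{n(H)}$ is $H$-positive for every $H\in\mc G$. We claim that if $T$ is fat and $G\in\mc G$, then there is $X\subset T$ such that $X^{n(G)}$ is $G$-positive and $T\setminus X$ is fat.

Let $n=n(G)$. We choose $Z_0,\dots,Z_{n-1}\subset T$ so that, for each $i\le n$, the box $P_i=Z_0\times\dots\times Z_{i-1}\times T^{n-i}$ is $G$-positive and $T_i=T\setminus\bigcup_{j<i}Z_j$ is fat. To find $Z_i$, apply Lemma \ref{lm:avoid} to the $i$-th marginal of $G|P_i$ and the family $\{H|T_i^{n(H)}:H\in\mc G\}$, and intersect the resulting set with $T$. Then $X=\bigcup_{i<n}Z_i$ proves the claim.

List $\mc G$ as $\langle G_k:k<\omega\rangle$, with each member appearing infinitely often. Starting from the fat set $S$ and applying the claim repeatedly, we get pairwise disjoint sets $X_k$ such that $X_k^{n(G_k)}$ is $G_k$-positive. Let $f$ be $k$ on $X_k$ and $0$ elsewhere. For any $G\in\mc G$ and $m<\omega$ there is $k>m$ with $G_k=G$, so $G$ does not hit $\{x:f(x)\le m\}$. This contradicts our hypothesis.
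\end{proof}

We can now prove the main result. The implication $(1)\Rightarrow(2)$ is the argument of \cite[Theorem 3.2]{DJSSW}, in the form used for $\theta=\omega$ in \cite{U}. The new part is $(3)\Rightarrow(1)$.

\begin{theorem}\label{tm:main}
For infinite cardinals $\theta<\kappa$ the following are equivalent.
\begin{enumerate}
\item $\kappa$ is $\theta^+$-strongly compact.
\item For every space $X$ and $p\in X$, if $t(p,X)\le\theta$ then $t(p,X_\delta)\le\kappa$.
\item Every $T_2$ space $X$ with a single non-isolated point and $t(X)\le\theta$ satisfies $t(X_\delta)\le\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $A\subset X$ be such that $p\notin\dcl B$ for all $B\in[A]^{\le\kappa}$. For each such $B$, fix neighborhoods $V_{B,n}$ of $p$ with $B\cap\bigcap_{n<\omega}V_{B,n}=\emptyset$. By (1), there is a $\theta^+$-complete ultrafilter $U$ on $[A]^{\le\kappa}$ containing all the sets $\{B:a\in B\}$ for $a\in A$. Then $A$ is the union of the sets
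\[
A_n=\{a\in A:\{B:a\notin V_{B,n}\}\in U\}.
\]
Each subset of $A_n$ of size at most $\theta$ misses some $V_{B,n}$. So $p\notin\overline{A_n}$ for all $n$, and $p\notin\dcl A$.

The implication $(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. We first show that $\kappa^+$ is $\theta^+$-strongly compact. Let $F$ be a $\kappa^+$-complete filter on a set $S$, and let $A$ be the set of all functions $f:Y\to\omega$ with $Y\in F$. For $n\ge1$ and $f\in A$, put
\[
H_n(f)=\{s\in S^n:\ s_i\in\operatorname{dom}f\text{ and }f(s_i)\le n\text{ for some }i<n\}.
\]
Call $B\subset A$ \emph{$n$-small} if any family of at most $\theta$ of the sets $H_n(f)$, $f\in B$, has a common point. Call $B$ \emph{small} if it is $n$-small for some $n$. Concatenating tuples shows that the union of an $m$-small set and an $n$-small set is $(m+n)$-small. So the small sets form an ideal. It contains the singletons, and it does not contain $A$, because $H_n(f)=\emptyset$ if $f$ is constantly $n+1$.

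Let $X=A\cup\{p\}$, where the points of $A$ are isolated and the neighborhoods of $p$ are the complements of the small sets. If $B\subset A$ is not small, then for each $n$ it has a subset of size at most $\theta$ that is not $n$-small, and the union of these subsets is not small. Hence $t(X)\le\theta$.

If $B\in[A]^{\le\kappa}$, then some $x\in S$ lies in the domain of every member of $B$. The sets $\{f\in B:f(x)\le n\}$, for $n\ge1$, are $n$-small and cover $B$. So $p\notin\dcl B$. Now (3) gives $p\notin\dcl A$. That is, $A=\bigcup_{k<\omega}B_k$, where $B_k$ is $n_k$-small for some $n_k$.

The sets $H_{n_k}(f)$ with $f\in B_k$ generate a $\theta^+$-complete filter $G_k$ on $S^{n_k}$. For each $f\in B_k$ this filter hits $\{x\in\operatorname{dom}f:f(x)\le n_k\}$. Apply Lemma \ref{lm:clean} to $F$ and $\{G_k:k<\omega\}$, obtaining $Y$ and $\mc G'$. For any $f:S\to\omega$ we have $f\restriction Y\in B_k$ for some $k$, and then $\mc G'$ hits $\{x\in Y:f(x)\le n_k\}$. By Lemma \ref{lm:ultra}, a marginal of some $G|P$ with $G\in\mc G'$ is an ultrafilter. This ultrafilter is $\theta^+$-complete and includes $F$, as desired.

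It remains to pass from $\kappa^+$ to $\kappa$. This step is standard (cf.\ \cite{BM}), and we include it for completeness. Let $F$ be a $\kappa$-complete filter on $S$. If $\kappa$ is singular then $F$ is $\kappa^+$-complete, so assume that $\kappa$ is regular. We know that $\kappa^+$ carries a uniform $\theta^+$-complete ultrafilter. By the Kunen--Prikry theorem \cite{KP}, every uniform ultrafilter on the successor of a regular $\kappa$ has a uniform image on $\kappa$. So there is a uniform $\theta^+$-complete ultrafilter $W$ on $\kappa$.

For each nonempty $\mc A=\{Y_\alpha:\alpha<\kappa\}\subset F$, pick points $x_\beta\in\bigcap_{\alpha\le\beta}Y_\alpha$ for $\beta<\kappa$. The image $U_{\mc A}$ of $W$ under $\beta\mapsto x_\beta$ is a $\theta^+$-complete ultrafilter including $\mc A$. Since $\kappa^+$ is $\theta^+$-strongly compact, the set of all such $\mc A$ carries a $\theta^+$-complete ultrafilter $V$ containing $\{\mc A:Y\in\mc A\}$ for every $Y\in F$. Then
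\[
\{Z\subset S:\{\mc A:Z\in U_{\mc A}\}\in V\}
\]
is a $\theta^+$-complete ultrafilter extending $F$.
\end{proof}

A $T_2$ space with one non-isolated point is paracompact, and so is any topological sum of such spaces. This yields the equality that Usuba asked about.

\begin{corollary}\label{co:least}
If there is an $\omega_1$-strongly compact cardinal, then the least one is the maximum of $t(X_\delta)$ over all countably tight spaces $X$, and it is attained by a paracompact $T_2$ space. If there is none, then $t(X_\delta)$ takes arbitrarily large values on countably tight paracompact $T_2$ spaces.
\end{corollary}

We also obtain the exact hypothesis under which the conclusion of \cite[Theorem 3.2]{DJSSW} holds.

\begin{corollary}
An uncountable cardinal $\lambda$ is $\theta^+$-strongly compact for all infinite $\theta<\lambda$ iff $t(X_\delta)\le\lambda$ for every space $X$ in which all points have tightness less than $\lambda$.
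\end{corollary}

Our last result shows that the spaces in Corollary \ref{co:least} cannot in general be chosen sequential. Consider the following statement.
\begin{enumerate}
\item[(M)] For every set $A$ there is a countably additive probability measure $\nu$, defined on all subsets of $[A]^{\le\cont}$, such that $\nu\{B:a\in B\}=1$ for each $a\in A$.
\end{enumerate}
It holds after adding $\kappa$ random reals, where $\kappa$ is strongly compact. Indeed, then $\cont=\kappa$, and by Solovay's construction \cite{So} every $\kappa$-complete ultrafilter of the ground model extends to a countably additive measure on the full power set of its underlying set. One applies this to the fine ultrafilters on the sets $[\lambda]^{<\kappa}$. This use of a strongly compact cardinal is due to Kunen.

\begin{theorem}\label{tm:seq}
{\rm (M)} implies that $t(X_\delta)\le\cont$ for every sequential space $X$.
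\end{theorem}

\begin{proof}
Suppose that $p\notin\dcl B$ for all $B\in[A]^{\le\cont}$. For each such $B$, fix a decreasing sequence of open neighborhoods $V_{B,n}$ of $p$ whose intersection misses $B$. With $\nu$ as in (M), define
\[
\varphi_n(x)=\nu\{B:x\notin V_{B,n}\}\qquad(x\in X,\ n<\omega).
\]
If $x_k\to x$ and $x_k\notin V_{B,n}$ for infinitely many $k$, then $x\notin V_{B,n}$. So Fatou's lemma gives $\limsup_k\varphi_n(x_k)\le\varphi_n(x)$. Hence the set $F_n=\{x:\varphi_n(x)\ge1/2\}$ is sequentially closed, and therefore closed. It misses $p$, because $\varphi_n(p)=0$.

For $a\in A$, the sets $\{B:a\notin V_{B,n}\}$ increase with $n$ and cover $\{B:a\in B\}$. So $\varphi_n(a)\to1$. Thus $A\subset\bigcup_{n<\omega}F_n$, and $p\notin\dcl A$.
\end{proof}

Together with \cite[Theorem 3.1]{DJSSW}, this shows that the inequality $t(X_\delta)\le\cont$ for Fr\'echet spaces is independent of ZFC, relative to a strongly compact cardinal. The same is true for sequential spaces. The continuum is very large under (M), so the following remains open.

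\medskip
PROBLEM 2. Does ZFC prove that some Fr\'echet $T_2$ space has $t(X_\delta)>\omega_1$?

\end{document}
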